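\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\uh}{\mathsf{u}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ms}[1]{\|#1\|_{\mathrm{ms}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\numberwithin{equation}{section}

\title{Optimal depth dependence of rounding errors in transformer inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rounding error committed in one block of a transformer can be amplified by every later block.
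Budzinskiy, Fang, Zeng and Petersen bounded this amplification to first order in the unit round-off, assuming polynomial growth of the residual stream.
We prove a forward-error bound that has no remainder term and allows general growth profiles and depth-dependent weights.
We then show that its amplification factor is attained, up to a constant, against every algorithm that rounds the weights.
For polynomial growth, this determines the order of the worst-case error up to the complete loss of accuracy, for every growth exponent.
At square-root growth, the worst case is stretched-exponential in depth.
In contrast, we prove that the error of a transformer with Gaussian weights grows at most polynomially, with an exponent independent of the width and the sequence length.
This holds at finite width, for round-to-nearest arithmetic, and without any assumption on the growth of the residual stream.
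\end{abstract}

\noindent\emph{Keywords:} transformer; inference; numerical stability; mixed precision; lower bound; random initialisation.

\section{Introduction}
A \emph{transformer} \citep{vaswani} passes a matrix of token vectors, the \emph{residual stream}, through a long chain of attention and \emph{feedforward} (FF) blocks.
Each block normalises the stream, transforms it, and adds the result back.
Large language models carry out these steps in low-precision \emph{floating-point} (FP) arithmetic, so each block commits an error that the remaining blocks then propagate.
How much precision a model needs is therefore largely a question about its depth.

\citet[Theorem~7.3]{bfzp} studied this question for pre-normalisation transformers with $L$ identical layers, that is, $M=2L$ blocks.
If every token has norm at least $cm^\upsilon$ after $m$ blocks, their forward-error bound takes the form
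\begin{equation}
\label{eq:known}
\sum_{m=1}^{M}\Psi_m\prod_{l=m+1}^{M}(1+\chi l^{-\upsilon})+\mathcal{O}(\uh_q^2).
\end{equation}
Here $\Psi_m$ is a local error, $\uh_q$ is the quantisation precision, and $\chi$ depends on $c$, the width, and the weights.

This result leaves three questions open.
First, the remainder depends on the depth in an unspecified way, so \eqref{eq:known} gives no guarantee at a fixed precision.
Second, it is not known whether any transformer loses accuracy this fast.
Third, at the growth exponent $\upsilon=1/2$ expected of random weights, the bound grows as $\exp(2\chi\sqrt M)$, far faster than the errors measured in the same paper.
We settle the first two questions and show that, for random weights, the growth is at most polynomial.

\subsection{Contributions and outline}
Let $\lambda_m$ be a Lipschitz constant of the $m$th residual branch on normalised inputs, and let $r_m$ be a lower bound on the token norms after $m$ blocks.
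Section~\ref{sec:worst} shows that the worst-case relative error due to quantisation is of order $\uh_q(\kappa-1)$, as long as this number is below one, where
\begin{equation}
\label{eq:kappa}
\kappa=\prod_{m=1}^{M}\frac{r_{m-1}+\lambda_m}{r_m}.
\end{equation}
Each factor compares the norm that the stream could have reached with the norm that it did reach.

The upper bound (Theorem~\ref{thm:upper}) has no remainder: all higher-order effects together cost a constant factor, at any depth.
In the $\ell_\infty$ norm it reproduces the amplification factors of \eqref{eq:known}, and in the Euclidean norm these factors have no explicit dependence on the width.

The lower bound (Theorem~\ref{thm:lower}) exhibits, for prescribed $\lambda_m$ and $r_m$, two transformers whose weights round to the same FP numbers but whose outputs are far apart.
No choice of accumulation or working precision can circumvent it.
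Proposition~\ref{prop:residual} treats the error due to storing the residual stream.
Together they give the order of the worst-case error for every $0\le\upsilon\le1$ and every $\chi>1$ (Theorem~\ref{thm:sharp}).

Section~\ref{sec:random} concerns Gaussian weights.
We prove that the residual stream grows, and that the relative error is bounded by a polynomial in $L$ (Theorem~\ref{thm:random}).
If the residual projections are scaled by $1/\sqrt{2L}$, as in GPT-2 \citep{radford}, the amplification is bounded uniformly in $L$.
For arbitrary weights, the same scaling permits an amplification of order $e^{\sqrt{M}}$.

Section~\ref{sec:background} fixes the setting, and Section~\ref{sec:block} collects estimates for a single block.

\subsection{Limitations}
First, we study the architecture of \citet[Theorem~7.3]{bfzp}: root-mean-square pre-normalisation, GELU, causal multi-head attention, and no biases.
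Overflow and underflow are ignored.

Second, optimality refers to the class of transformers with given Euclidean Lipschitz constants, local errors, and growth profile.
The extremal weights vary with depth, and an individual trained model may be far more stable.
Our constants deteriorate as the stream approaches its fastest possible growth, $r_m=r_{m-1}+\lambda_m$, and this borderline case is excluded.

Third, the result for random weights sets the stabilisation parameter of the normalisation to zero.
We do not claim that its exponent is optimal.
The exponent is large when the attention logits have unit variance, so the theorem identifies the type of growth and is not a numerical certificate for existing models.

\subsection{Related work}
Forward errors of FF networks were analysed by \citet{elarar}.
For transformers, \citet{baek} obtained a first-order bound with a product of Jacobian norms, similar in structure to \eqref{eq:known}.
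Lipschitz bounds for attention appear in \citet{castin}, \citet{bfzp}, and \citet{emadi}.
The last two use the maximum over tokens, as we do, and the Lipschitz estimates in Lemma~\ref{lem:block} are variants of theirs.
\citet{basu} compare error amplification with norm growth layer by layer, which is also the comparison made in \eqref{eq:kappa}.

\citet{soltanalian} studies quantised residual systems over a fixed time horizon.
He obtains a storage error that is linear in depth and shows that a fixed grid can absorb the updates.
Proposition~\ref{prop:residual} uses the same absorption mechanism on an FP grid and combines it with amplification.
The use of two indistinguishable instances in Theorem~\ref{thm:lower} is the standard adversary principle \citep{traub}.

Signal-propagation theory predicts polynomial growth of Jacobians in several random residual architectures, including pre-normalisation transformers \citep{yang,doshi,kedia,alekseev}.
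These mean-field calculations concern infinitesimal perturbations in exact arithmetic.
\citet{marion} rigorously analyse the $1/\sqrt L$ scaling for residual networks without normalisation or attention.
\citet{xie} derive a depth-independent first-order bound for transformers from a noise model and an assumption on the trained network, and \citet{highammary} exploit zero-mean data together with a probabilistic model of rounding.
Theorem~\ref{thm:random} needs neither linearisation nor a probabilistic model of rounding.

\section{Background and preliminaries}
\label{sec:background}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $\ell_p$ norm, $\|\cdot\|_{p,q}$ for the $\ell_p\to\ell_q$ operator norm, and $\|\cdot\|_F$ for the Frobenius norm.
A norm without a subscript is Euclidean or spectral.
The columns of $X$ are $x_n$, so that $\|X\|_{1,p}=\max_n\|x_n\|_p$.
Absolute values and activation functions act entrywise.
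The relation $a\asymp b$ means $C^{-1}b\le a\le Cb$, where the constant $C$ may change between occurrences.

\subsection{Transformer architecture}
For a stabilisation parameter $\epsilon\ge0$, let
\[
\varrho(x)=\sqrt{\|x\|^2+\epsilon},\qquad \Nm(x)=x/\varrho(x),
\]
where $\Nm(0)$ is a fixed unit vector if $\epsilon=0$.
The map $\Nm$ acts on matrices column by column.
Normalisation with gain $g$ is $\mathsf{RN}(x)=\diag(g)\Nm(x)$, and we put $\bar W=W\diag(g)$ for each weight matrix $W$ applied directly after it.
A transformer with $M=2L$ blocks maps $X_0\in\Real^{d\times N}$ to $\mathsf T(X_0)=X_M$, where
\[
X_m=X_{m-1}+\G_m(\Nm(X_{m-1})),\qquad 1\le m\le M.
\]
Every \emph{branch} $\G_m$ has its own weights and gain.
For even $m$, the $n$th column of $\G_m(Y)$ is $W_{down}\,\sigma(\bar W_{up}y_n)$, with hidden dimension $D\ge\max\{d,4\}$.
Here $\sigma$ is GELU or its $\tanh$-approximation, and both satisfy
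\[
|\sigma(z)|\le|z|,\qquad|\sigma'(z)|\le\tfrac87,\qquad\sigma(z)-\sigma(-z)=z.
\]
For odd $m$, the $n$th column is $W_O$ times the concatenation of $\bar W_{V,h}w_{h,n}\in\Real^{d_{head}}$ over the $d/d_{head}$ heads, where $d_{head}\ge2$ and
\begin{equation}
\label{eq:attention}
w_{h,n}=\sum_{t=1}^n s_ty_t,\qquad s=\mathsf S(b),\qquad
b_t=d_{head}^{-1/2}(R_t\bar W_{K,h}y_t)^\intercal R_n\bar W_{Q,h}y_n.
\end{equation}
Here $\mathsf S$ is softmax.
The rotary encodings $R_t$ are block diagonal with $2\times2$ rotations, and $R_t=I$ is allowed.
Note that $\G_m(0)=0$.

\subsection{Rounding error analysis}
We collect the accuracy of all kernels in one number $\uh$, and we keep the quantisation precision $\uh_q$ and the residual precision $\uh_r$ separate.
Both are unit round-offs of binary FP formats.

\begin{model}
\label{model:fp}
It holds that $\uh_r\le\uh_q\le\uh\le1/100$, and the blocks are evaluated one after another as follows.
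\begin{enumerate}
\item The kernels satisfy
\begin{gather*}
|\fl(\mathsf{RN}(x))-\mathsf{RN}(x)|\le\uh|\mathsf{RN}(x)|,\qquad|\fl(Wx)-Wx|\le\uh|W||x|,\\
|\fl(\sigma(z))-\sigma(z)|\le\uh|z|,\qquad\|\fl(\mathsf S(b))-\mathsf S(b)\|_1\le\uh.
\end{gather*}
The second bound covers all products, including those with $R_t$ and $d_{head}^{-1/2}$.
\item Weights are rounded to nearest in precision $\uh_q$ before use.
In $\fl(Wx)$, equal rows of $W$ give equal entries, and negating $W$ negates the result.
\item Let $\hat\G_m(X)$ be the computed value of $\G_m(\Nm(X))$.
Then $\hat X_0=X_0$, and $\hat X_m$ is $\hat X_{m-1}+\hat\G_m(\hat X_{m-1})$ rounded to nearest in precision $\uh_r$.
\end{enumerate}
\end{model}

The kernels analysed by \citet{bfzp} satisfy the first item with $\uh$ approximately equal to $2\uh_q$ plus accumulation and working-precision terms.
Our upper bounds use only the relative error of the rounding in the third item, so an intermediate rounding there merely changes the value of $\uh_r$.
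In the lower bounds we use two facts about a format with unit round-off $u$: the spacing at $h>0$ is at most $2uh$, and every number at distance less than $u|h|/2$ from an FP number $h$ is rounded to $h$.

Fix $p\in\{2,\infty\}$.
We call $\lambda_m$ and $\delta_m$ \emph{block constants} if
\[
\|\G_m(Y)-\G_m(Y')\|_{1,p}\le\lambda_m\|Y-Y'\|_{1,p},\qquad
\|\hat\G_m(X)-\G_m(\Nm(X))\|_{1,p}\le\delta_m
\]
for all $X$ and all $Y,Y'$ with columns in the Euclidean unit ball.

\section{Analysis of a single block}
\label{sec:block}

\subsection{Layer normalisation}
Any loss in the Lipschitz constant of $\Nm$ would end up in the exponent of the global bound.
We therefore need an estimate that agrees with the Jacobian bound for small perturbations and remains valid for large ones.
Let $\nu_2=1$ and $\nu_\infty=(\sqrt d+1)/2$.

\begin{lemma}
\label{lem:norm}
Let $0<r\le\varrho(x)$ and $t=\nu_p\|\hat x-x\|_p/r$. Then
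\[
\|\Nm(\hat x)-\Nm(x)\|_p\le\min\{2t,\varphi(t)\},\qquad\varphi(t)=t+\min\{4t^2,1\}.
\]
If $\epsilon=0$ and $\|x\|,\|\hat x\|\ge r$, then $\|\Nm(\hat x)-\Nm(x)\|\le\|\hat x-x\|/r$.
\end{lemma}
\begin{proof}
Put $e=\hat x-x$. Since $\varrho$ is $1$-Lipschitz, the identity
\[
\Nm(\hat x)-\Nm(x)=\frac{e+(\varrho(x)-\varrho(\hat x))\Nm(\hat x)}{\varrho(x)}
\]
gives the bound $(\|e\|_p+\|e\|)/r\le2t$.
The bound $2$ is trivial, and $\min\{2t,2\}\le\varphi(t)$ for $t\ge1/4$.

Let $t<1/4$.
The Jacobian of $\Nm$ at $x'$ is $(I-yy^\intercal)/\varrho(x')$ with $y=\Nm(x')$, and $\|I-yy^\intercal\|_{p,p}\le\nu_p$.
For $p=\infty$, this holds because the $i$th absolute row sum is at most $1-y_i^2+|y_i|\sqrt{(d-1)(1-y_i^2)}\le\nu_\infty$.
On the segment from $x$ to $\hat x$ we have $\varrho\ge r-\|e\|\ge r(1-2t)$.
This gives the bound $t/(1-2t)\le t+4t^2$.

The last claim follows from $\|e\|^2=(\|x\|-\|\hat x\|)^2+\|x\|\|\hat x\|\|\Nm(\hat x)-\Nm(x)\|^2$.
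\end{proof}

\subsection{Feedforward and self-attention mechanisms}

\begin{lemma}
\label{lem:block}
Let $p=2$. An FF branch has block constants
\[
\lambda=\tfrac87\|W_{down}\|\|\bar W_{up}\|,\qquad\delta=5\uh\|W_{down}\|_F\|\bar W_{up}\|_F.
\]
Let $\beta_h=d_{head}^{-1/2}\|\bar W_{Q,h}\|\|\bar W_{K,h}\|$, and define $\beta_{F,h}$ likewise with Frobenius norms.
An attention branch has block constants
\[
\lambda=\|W_O\|\Big(\sum_h(1+2\beta_h)^2\|\bar W_{V,h}\|^2\Big)^{1/2},\qquad
\delta=11\uh\|W_O\|_F\Big(\sum_h(1+\beta_{F,h})^2\|\bar W_{V,h}\|_F^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
\emph{(Lipschitz constants)}
The FF case is immediate.
For attention, let a dot denote the derivative along the segment from $Y$ to $Y'$, and let $w=w_{h,n}$.
Then $\dot s_t=s_t(\dot b_t-\sum_js_j\dot b_j)$ and $\dot w=\sum_ts_t\dot y_t+\sum_ts_t\dot b_t(y_t-w)$.
As $\sum_ts_t\|y_t-w\|^2\le1$, the Cauchy--Schwarz inequality yields
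\begin{equation}
\label{eq:wdot}
\|\dot w\|\le\Big(\sum_ts_t\|\dot y_t\|^2\Big)^{1/2}+\Big(\sum_ts_t\dot b_t^2\Big)^{1/2}.
\end{equation}
It remains to use $|\dot b_t|\le2\beta_h\|Y-Y'\|_{1,2}$.
The formula for $\dot s_t$ also gives $\|\mathsf S(b)-\mathsf S(b')\|_1\le\|b-b'\|_\infty$.

\emph{(Local errors)}
Let $e_j=(1+\uh)^j-1$.
Normalisation followed by a product with $W$ has error at most $e_2\|\bar W\|_F$.
In an FF branch, the error is then at most $\frac87e_3\|\bar W_{up}\|_F$ after the activation and $\frac87e_4\|W_{down}\|_F\|\bar W_{up}\|_F$ after the second product.
Note that $\frac87e_4\le5\uh$.

In an attention head, $\||R_t|\|\le\sqrt2$, so the rotated queries and keys have errors at most $e_4\|\bar W_{Q,h}\|_F$ and $e_4\|\bar W_{K,h}\|_F$.
Each logit therefore has error at most $e_{10}\beta_{F,h}$.
The computed probabilities satisfy $\|\hat s-s\|_1\le\uh+e_{10}\beta_{F,h}$ and $\|\hat s\|_1\le1+\uh$.
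Their product with the computed values has error at most
\[
\big((1+\uh)e_3+\uh+e_{10}\beta_{F,h}\big)\|\bar W_{V,h}\|_F=(e_4+e_{10}\beta_{F,h})\|\bar W_{V,h}\|_F
\]
and norm at most $(1+e_4)\|\bar W_{V,h}\|_F$.
The product with $W_O$ is exact for a perturbation of $W_O$ of entrywise relative size at most $\uh$.
Applying the Cauchy--Schwarz inequality to each of its rows, we obtain the stated expression with $e_5+e_{10}\beta_{F,h}$ in place of $11\uh(1+\beta_{F,h})$.
Finally, $e_{10}\le11\uh$.
\end{proof}

\section{Analysis of the entire transformer architecture}
\label{sec:worst}

\subsection{Forward error: Upper bound}
Choose numbers $r_0,\dots,r_M$ and $0\le\eta<1$ such that
\begin{equation}
\label{eq:profile}
0<r_m\le\min_n\varrho(x_{m,n}),\qquad r_m\le r_{m-1}+\eta\,\nu_p\lambda_m,
\end{equation}
and put $a_m=\nu_p\lambda_m/r_{m-1}$.
Only the exact stream appears in \eqref{eq:profile}, and it need not grow.
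The second inequality can always be enforced by decreasing $r_m$.
It is also often automatic.
With the constants of Lemma~\ref{lem:block} and all $\beta_h\ge1/14$, every column of every update has norm at most $\frac78\lambda_m$, so $r_m=\min_n\varrho(x_{m,n})$ satisfies it with $\eta=7/8$.

\begin{theorem}
\label{thm:upper}
Let $p\in\{2,\infty\}$, let \eqref{eq:profile} hold, and denote
\[
\Lambda_m=(1+\uh_r)(1+a_m),\qquad\Psi_m=(1+\uh_r)\delta_m+\uh_r\|X_m\|_{1,p},\qquad
B=\sum_{m=1}^M\Psi_m\prod_{l=m+1}^M\Lambda_l.
\]
Then
\[
\|\hat X_M-X_M\|_{1,p}\le e^{6/(1-\eta)}B.
\]
If $\bar t=\nu_pB/r_M$ is at most $(1-\eta)/12$, the constant can be replaced with $e^{8\bar t/(1-\eta)}<2$.
\end{theorem}
\begin{proof}
Define $F_0=0$ and
\[
F_m=(1+\uh_r)\big(F_{m-1}+\lambda_m\varphi(t_{m-1})\big)+\Psi_m,\qquad t_m=\nu_pF_m/r_m.
\]
Suppose that $\|\hat X_{m-1}-X_{m-1}\|_{1,p}\le F_{m-1}$.
By Lemma~\ref{lem:norm} and the monotonicity of $\varphi$, the unrounded update differs from $X_m$ by at most $F_{m-1}+\lambda_m\varphi(t_{m-1})+\delta_m$.
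Rounding multiplies this bound by $1+\uh_r$ and adds $\uh_r\|X_m\|_{1,p}$.
Hence $\|\hat X_m-X_m\|_{1,p}\le F_m$ for all $m$.

Let $\tilde a_m=a_m/(1+a_m)$ and $\vartheta(t)=\min\{4t,1/t\}$, with $\vartheta(0)=0$.
The recursion reads $F_m=\Lambda_m(1+\tilde a_m\vartheta(t_{m-1}))F_{m-1}+\Psi_m$, so
\[
F_M\le e^{\Sigma}B,\qquad\Sigma=\sum_{m=1}^M\tilde a_m\vartheta(t_{m-1}).
\]
Since $F_m\ge(1+a_m)F_{m-1}$ and $r_m\le(1+\eta a_m)r_{m-1}$, we have $t_m\ge t_{m-1}(1+a_m)/(1+\eta a_m)$.
Thus $t_m$ is non-decreasing, and whenever $t_{m-1}>0$,
\begin{equation}
\label{eq:telescope}
(1-\eta)\tilde a_mt_{m-1}\le t_m-t_{m-1},\qquad
\frac{(1-\eta)\tilde a_m}{t_{m-1}}\le\frac1{t_{m-1}}-\frac1{t_m}.
\end{equation}
Among the terms of $\Sigma$ with $t_{m-1}\le1/2$, the last is at most $2$, and the others sum to at most $2/(1-\eta)$ by the first inequality.
The terms with $t_{m-1}>1/2$ sum to at most $2/(1-\eta)$ by the second.
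Therefore $\Sigma\le6/(1-\eta)$.

The first inequality in \eqref{eq:telescope} also gives $\Sigma\le4t_M/(1-\eta)$, whence $t_M\le\bar t\,e^{4t_M/(1-\eta)}$.
This remains true, with the same $\bar t$, if all $\Psi_m$ are multiplied by $s\in[0,1]$.
Let $0<\bar t\le(1-\eta)/12$.
The value $t_M=2\bar t$ is then impossible, because $e^{2/3}<2$.
As $t_M$ is continuous in $s$ and vanishes at $s=0$, we conclude that $t_M<2\bar t$.
The case $\bar t=0$ is trivial.
\end{proof}

The proof explains why nonlinear effects cost only a constant.
They matter only while the relative error is of order one, and its majorant $t_m$ crosses this range geometrically fast.

For $p=\infty$, take $r_m=c(m+1)^\upsilon$ and the Lipschitz constants from \citet[Theorems~4.1 and~6.2]{bfzp}.
(We shift the index so that the growth model covers the input of every block.)
Then $1+a_m$ is exactly the amplification factor in their Theorem~7.3.
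The choice $p=2$ is usually much better.
For Gaussian FF weights with variance inverse to the fan-in and $D\asymp d$, their $\nu_\infty\lambda_m$ is of order $d^{3/2}\|g\|_\infty$, while $\nu_2\lambda_m$ is of order $\|g\|_\infty$.
From now on, $p=2$.

\subsection{Forward error: Lower bounds}
Our examples use only the first two coordinates, unit gains, and $N$ equal tokens.
All unspecified weights are zero.
Let $P(\theta)$ be the planar rotation by $\theta$.
For $|\mu|\le\lambda$, put
\[
V_\theta=\sqrt2\,P(\theta-\tfrac\pi4),\qquad U=\tfrac1{\sqrt2}P(\tfrac\pi4)\diag(\mu,\lambda).
\]
An attention branch with $W_{V,1}=V_\theta$ and $W_O=U$ maps equal tokens $y$ to $UV_\theta y$.
Since $\sigma(z)-\sigma(-z)=z$, so does an FF branch with
\[
W_{up}=\begin{bmatrix}V_\theta\\-V_\theta\end{bmatrix},\qquad W_{down}=\begin{bmatrix}U&-U\end{bmatrix}.
\]
Both branches have Lipschitz constant $\|UV_\theta\|=\lambda$.
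By Lemma~\ref{lem:block}, both admit $\delta=22\uh\lambda$.
In the coordinates $(z,q)=P(-\frac\pi4)x$, the matrix $UV_\theta$ becomes $\diag(\mu,\lambda)P(\theta)$.
With $r=\varrho(x)$, the block therefore acts as
\begin{equation}
\label{eq:planar}
z'=z+\frac\mu r(z\cos\theta-q\sin\theta),\qquad q'=q+\frac\lambda r(q\cos\theta+z\sin\theta).
\end{equation}

\begin{theorem}
\label{thm:lower}
Let $\lambda_m\ge0$, $r_0>0$, and $0\le\epsilon\le r_0^2/4$. Suppose that
\[
r_{m-1}\le r_m\le r_{m-1}+(1-\uh_q^2)(1-\epsilon/r_0^2)\lambda_m,\qquad1\le m\le M,
\]
and let $S_m=\sum_{k=1}^m\lambda_k\prod_{l=k+1}^m(1+a_l)$.
For all dimensions and every $N$, there exist an input $X_0$ and two transformers $\mathsf T^\pm$ such that
\begin{enumerate}
\item both have block constants $\lambda_m$ and $22\uh\lambda_m$, and $\varrho(x_{m,n})=r_m$ for all $m$ and $n$;
\item their weights coincide after rounding to precision $\uh_q$;
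\item $\|\mathsf T^+(X_0)-\mathsf T^-(X_0)\|_{1,2}\ge\min\{\uh_qS_M/3,\ r_M/2\}$.
\end{enumerate}
Hence every algorithm that uses only the rounded weights has error at least $\min\{\uh_qS_M/6,\ r_M/4\}$ on one of them.
\end{theorem}
\begin{proof}
Let $\theta=\min\{\uh_q/3,\ r_M/(2S_M)\}\le1/300$.
The $m$th block of $\mathsf T^\pm$ has parameters $(\mu_m,\lambda_m,\pm\theta)$, with $\mu_m$ chosen below.
The entries of $V_0$ are $\pm1$, and those of $V_{\pm\theta}$ differ from them by at most $\theta+\theta^2/2<\uh_q/2$.
This proves the second claim.

Start from $(z_0,q_0)=(\sqrt{r_0^2-\epsilon},0)$.
We choose $\mu_m\in[-\lambda_m,\lambda_m]$ inductively so that the stream of $\mathsf T^+$ satisfies
\begin{equation}
\label{eq:invariant}
\tfrac12\theta S_m\le q_m\le\theta S_m,\qquad z_m=\sqrt{r_m^2-\epsilon-q_m^2}.
\end{equation}
The ratio $S_m/r_m$ is non-decreasing because $r_m\le(1+a_m)r_{m-1}$.
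So \eqref{eq:invariant} implies $q_m\le r_m/2$ and $z_m\ge r_m/\sqrt2$.

Write $z,q,r$ for the values at step $m-1$, and $a=a_m$, $\lambda=\lambda_m$.
The bounds just obtained give
\[
q+\tfrac12r\theta\le q\cos\theta+z\sin\theta\le q+r\theta.
\]
Since $S_m=(1+a)S_{m-1}+\lambda$, the number $q'$ in \eqref{eq:planar} satisfies the first part of \eqref{eq:invariant}, whatever $\mu$ is.
It remains to attain $z'=z_*:=\sqrt{r_m^2-\epsilon-q'^2}$.

For $\mu=\lambda$, the new vector is $(I+aP(\theta))(z,q)$, whose norm is at least $(1+a\cos\theta)\sqrt{r^2-\epsilon}$.
By the convexity of the square,
\[
z'^2+q'^2+\epsilon\ge r^2\big(1+(1-\epsilon/r^2)\,a\cos\theta\big)^2\ge r_m^2,
\]
so $z'\ge z_*$.
For $\mu=-\lambda$, we have $z'\le z-\lambda/2$.
On the other hand, $r_m\ge r$, $q\le z/\sqrt2$, and $q'\le z_*/\sqrt2$ yield
\[
z-z_*\le\frac{q'^2-q^2}{z+z_*}\le\frac{q'-q}{\sqrt2}\le\frac{\lambda(1/2+\theta)}{\sqrt2}\le\frac\lambda2,
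\]
so $z'\le z_*$.
An intermediate value of $\mu$ gives $z'=z_*$ and completes the induction.

By \eqref{eq:planar}, the stream of $\mathsf T^-$ is $(z_m,-q_m)$.
The first claim follows, and the two outputs are at distance $2q_M\ge\theta S_M$.
\end{proof}

To relate $S_M$ to the number $\kappa$ in \eqref{eq:kappa}, note the telescoping identity
\[
r_M(\kappa-1)=\sum_{m=1}^M(r_{m-1}+\lambda_m-r_m)\prod_{l=m+1}^M(1+a_l).
\]
For a non-decreasing profile that satisfies \eqref{eq:profile}, it gives $\kappa-1\le S_M/r_M\le(\kappa-1)/(1-\eta)$.
Suppose that quantisation dominates the local error, $\Psi_m\le C\uh_q\lambda_m$, and that $M\uh_r\le1$.
Theorems~\ref{thm:upper} and~\ref{thm:lower} then match: the worst-case error relative to $r_M$, truncated at one, is of order $\min\{1,\uh_q(\kappa-1)\}$.
The number $\kappa$ does not change when $\lambda_m$ and $r_m$ are scaled together.
The scale invariance that \citet{bfzp} observed in their bound is thus a property of the true worst case.

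When the stream grows linearly and the amplification is weak, the storage error $\uh_r\|X_m\|_{1,2}$ can dominate instead.
The next result shows that round-to-nearest arithmetic attains this contribution too.

\begin{proposition}
\label{prop:residual}
Let $1<\chi\le2$, $c>0$, and $\epsilon=0$.
There exist $\tau_0,C>0$, depending only on $\chi$, with the following property.
Suppose that $\uh\le\tau_0$ and $M\uh_r\le\tau_0$, and put
\[
k=\Big\lceil\frac{\uh}{\tau_0\uh_r}\Big\rceil,\qquad\Phi_r=\uh_rM^{\chi-1}\sum_{m=k}^Mm^{1-\chi}.
\]
Then some transformer with block constants $\chi c$ and $22\uh\chi c$, and some input with $\|X_0\|_{1,2}=c$, satisfy $\|x_{m,n}\|\ge c(m+1)$ for all $m,n$ and
\[
\|\hat X_M-X_M\|_{1,2}\ge C^{-1}cM\min\{1,\Phi_r\}.
\]
\end{proposition}
\begin{proof}
We follow the first token, which attends only to itself.
The computed token will remain on the line $q=0$, with both of its original coordinates equal to some $h_m$, while the exact token drifts away.
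Put $\lambda=\chi c$ and $(z_0,q_0)=(c,0)$.
Within the proof, $C$ does not depend on $\tau_0$, which we take sufficiently small.

For $m<k$, use $\theta=0$ and replace $\diag(\mu,\lambda)$ in $U$ with $\diag(c,0)$.
Then $(z_m,q_m)=(c(m+1),0)$.
The two rows of $U$ are equal, and hence so are the two computed coordinates.
Each step adds $c/\sqrt2$ to them, with an error of at most $22\uh\lambda$, and then rounds. Thus
\begin{equation}
\label{eq:h}
c(m+1)/2\le h_m\le2c(m+1).
\end{equation}
If $k>M$, there is nothing more to prove.

For $m\ge k$, use the parameters $(\mu_m,\lambda,\theta_m)$ with $\theta_m=\tau\uh_rm$ and $\tau=\tau_0\min\{1,1/\Phi_r\}$.
With $\phi_m=\theta_m+\arctan(q_{m-1}/z_{m-1})$, equation \eqref{eq:planar} becomes
\[
z_m=z_{m-1}+\mu_m\cos\phi_m,\qquad q_m=q_{m-1}+\lambda\sin\phi_m.
\]
Let $\mu_m$ be the least number not smaller than $c/\cos\phi_m$ for which $h_m:=h_{m-1}+\mu_m\cos\theta_m/\sqrt2$ is an FP number in precision $\uh_r$.

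We verify by induction that this choice is admissible.
We have $z_m\ge c(m+1)$ and $0\le q_m\le(1+\chi/m)q_{m-1}+\lambda\theta_m$.
Since $\prod_{l=j+1}^m(1+\chi/l)\asymp(m/j)^\chi$, it follows that $q_m\le C\tau c\,\Phi_rm^\chi M^{1-\chi}$, and so
\begin{equation}
\label{eq:angle}
0\le\phi_m\le C\tau_0(m/M)^{\chi-1}.
\end{equation}
By \eqref{eq:h} at step $m-1$ and the spacing of FP numbers, $\mu_m\le c/\cos\phi_m+Cc\uh_rm\le\lambda$.
Moreover, $c/\sqrt2\le h_m-h_{m-1}\le\sqrt2c$, so \eqref{eq:h} persists.

At the computed input, the exact branch has original coordinates $(\mu_m\cos\theta_m\mp\lambda\sin\theta_m)/\sqrt2$.
As $\uh\le\tau_0\uh_rm$, both coordinates of the unrounded update differ from $h_m$ by at most
\[
\lambda\theta_m+22\uh\lambda\le46\tau_0c\uh_rm<\uh_rh_m/2.
\]
Both are therefore rounded to $h_m$, and the final error is at least $q_M$.

Lastly, $z_{m-1}\le cm(1+C\uh_rm)$ and $\sin\phi_m\ge(\theta_m+q_{m-1}/z_{m-1})\cos\phi_m$. Therefore
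\[
q_m\ge\Big(1+\frac\chi m\big(1-\phi_m^2-C\uh_rm\big)\Big)q_{m-1}+\frac{\lambda\theta_m}2.
\]
By \eqref{eq:angle}, $\sum_m(\phi_m^2+\uh_rm)/m\le C$.
Unrolling the recursion gives $q_M\ge C^{-1}cM\tau\Phi_r$, and $\tau\Phi_r=\tau_0\min\{1,\Phi_r\}$.
\end{proof}

\subsection{Polynomial growth of the residual stream}
Fix $0\le\upsilon\le1$, $\chi>1$, $c>0$, and $K\ge22$.
Consider all transformers and inputs of given dimensions, with any $\epsilon\ge0$, that have block constants $\lambda_m=\chi c$ and $\delta_m=K\uh\chi c$ and satisfy
\[
\|X_0\|_{1,2}\le Kc,\qquad\varrho(x_{m,n})\ge c(m+1)^\upsilon\quad\text{for all }m,n.
\]
Let $\mathcal E$ be the supremum of $\|\hat X_M-X_M\|_{1,2}/(c(M+1)^\upsilon)$ over this class.

\begin{theorem}
\label{thm:sharp}
Suppose that $\uh\le K\uh_q$, and that $\uh$ and $M\uh_r$ are below a positive constant depending only on $\chi$.
Then $\min\{1,\mathcal E\}\asymp\min\{1,\Phi\}$, with constants depending only on $\upsilon$, $\chi$, and $K$, where
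\[
\Phi=\begin{cases}
\uh_qM^{-\upsilon}\prod_{m=1}^M(1+\chi m^{-\upsilon}),&\upsilon<1,\\
\uh_qM^{\chi-1},&\upsilon=1,\ \chi>2,\\
\uh_qM+\uh_rM\ln M,&\upsilon=1,\ \chi=2,\\
\uh_qM^{\chi-1}+\uh_rM,&\upsilon=1,\ \chi<2.
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $r_m=c(m+1)^\upsilon$ and $\Pi_m=\prod_{l=1}^m(1+\chi l^{-\upsilon})$.
Condition \eqref{eq:profile} holds with $\eta=1/\chi$.
Since $\G_m(0)=0$, we have $\|X_m\|_{1,2}\le(K+\chi m)c$.
Theorem~\ref{thm:upper} gives
\[
\mathcal E\le CM^{-\upsilon}\Pi_M\sum_{m=1}^M\frac{\uh_q+m\uh_r}{\Pi_m}.
\]
If $\upsilon<1$, then $\Pi_m$ grows faster than any power of $m$.
If $\upsilon=1$, then $\Pi_m\asymp m^\chi$.
In each case, $\mathcal E\le C\Phi$.

Theorem~\ref{thm:lower} with $\epsilon=0$, together with $S_M\ge\chi c\,\Pi_M/\Pi_1$, yields $\mathcal E\ge C^{-1}\min\{1,\uh_qM^{-\upsilon}\Pi_M\}$.
This settles the first two cases.
In the other two, Proposition~\ref{prop:residual} also gives $\mathcal E\ge C^{-1}\min\{1,\Phi_r\}$.
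The terms with $m<k$ omitted from $\Phi_r$ total at most $\uh M^{\chi-1}/\tau_0$, so $\Phi\le C(\uh_qM^{\chi-1}+\Phi_r)$.
\end{proof}

For $\upsilon=1/2$, the theorem gives $\Phi\asymp\uh_qM^{-(1+\chi^2)/2}e^{2\chi\sqrt M}$.
A fixed small relative error therefore requires
\[
\frac{2\chi\sqrt M}{\ln2}-\frac{1+\chi^2}2\log_2M+\mathcal O(1)
\]
mantissa bits in the worst case, and this many suffice.
For $\upsilon=1$ and $\chi<2$, the quadratic growth of the absolute error in the bound of \citet{bfzp} is realised by an actual computation.
For $\upsilon=1$ and $\chi<1$, the class is empty at large depth, because a block cannot increase a token norm by more than $\chi c$.

\section{Analysis of randomly initialised transformers}
\label{sec:random}
The extremal transformers amplify the same direction in every block.
Independent weights cannot do so, since the error that enters a block is independent of the weights of that block.

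\begin{model}
\label{model:random}
Let $\epsilon=0$.
All weight entries are independent centred Gaussians.
Their variance is $\alpha^2$ in $\bar W_{up}$, $\beta$ in $\bar W_Q$ and $\bar W_K$, $1$ in $\bar W_V$, $\xi_F^2/(dD)$ in $W_{down}$, and $\xi_A^2/d^2$ in $W_O$.
These parameters are positive, and $4\beta^2<d_{head}$.
The input is fixed, with $\rho\le\|x_{0,n}\|\le2\rho$ for all $n$ and some $\rho>0$.
\end{model}

The logits then have variance $\beta^2$.
Gains equal to $\sqrt d$, variances inverse to the fan-in, and residual projections multiplied by $\xi$ correspond to $\alpha=\beta=1$ and $\xi_F=\xi_A=\xi\sqrt d$.

Let $Z$ be a standard Gaussian, and let $d_{head}\mathcal X$ be a chi-squared variable with $d_{head}$ degrees of freedom.
With $f(x)=(1+4\beta^2x)e^{2\beta^2x}$, define
\begin{gather*}
A=\xi_F^2\,\E\sigma(\alpha Z)^2,\qquad\ell_F^2=\xi_F^2\alpha^2\,\E\sigma'(\alpha Z)^2,\\
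\ell_A=\xi_A\big(\sqrt{\Theta_0}+2\beta\sqrt{\Theta_1}\big),\qquad\Theta_0=\E e^{2\beta^2\mathcal X},\qquad\Theta_1=\E[\mathcal Xf(\mathcal X)].
\end{gather*}
These numbers are finite, and $\ell_A\ge\xi_A$.
As $d_{head}\to\infty$, the ratio $\ell_A/\xi_A$ tends to $e^{\beta^2}(1+2\beta\sqrt{1+4\beta^2})$.
Put $\ell_m=\ell_A$ for odd $m$ and $\ell_m=\ell_F$ for even $m$.
We denote by $\mathcal F_m$ the $\sigma$-algebra generated by the first $m$ blocks, and we write $\ms{X}=\max_n(\E\|x_n\|^2)^{1/2}$.

\subsection{Mean-square sensitivity}
The attention probabilities depend on the tokens, and hence on the same randomness as the token errors.
We decouple the two by comparing softmax with the uniform distribution.

\begin{lemma}
\label{lem:ms}
Let $Y,Y'$ be $\mathcal F_{m-1}$-measurable with unit columns. Then
\[
\ms{\G_m(Y)-\G_m(Y')}\le\ell_m\ms{Y-Y'}.
\]
\end{lemma}
\begin{proof}
\emph{(Feedforward)}
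Condition on $Y,Y'$ and let $\varsigma=y_n^\intercal y_n'$.
Let $\sigma_j$ be the coefficients of $\sigma(\alpha Z)$ in the orthonormal Hermite basis.
The mean squared difference of the $n$th columns equals
\[
2\xi_F^2\sum_j\sigma_j^2(1-\varsigma^j)\le2(1-\varsigma)\,\xi_F^2\sum_jj\sigma_j^2=\ell_F^2\|y_n-y_n'\|^2.
\]

\emph{(Attention)}
Averaging over $W_O$ and $\bar W_V$ shows that the mean squared difference equals $\xi_A^2\,\E\|w(Y)-w(Y')\|^2$, where $w=w_{1,n}$ is defined in \eqref{eq:attention}.
Condition on $Y,Y'$ and fix a point of the segment between them, with columns $y_t$.
By Jensen's inequality,
\[
s_t\le\frac1ne^{v_t},\qquad v_t=b_t-\frac1n\sum_{j=1}^nb_j.
\]
Define $\mathcal X_1$ and $\mathcal X_2$ as $\|\bar W_{Q,1}e\|^2/(\beta d_{head})$, where $e$ is a unit vector parallel to $y_n$ and to $\dot y_n$, respectively.
Both have the law of $\mathcal X$.
Given $\bar W_{Q,1}$, the pair $(v_t,\dot b_t)$ is centred Gaussian with
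\[
\Var v_t\le4\beta^2\mathcal X_1,\qquad
\Var\dot b_t\le\beta^2\big(\|\dot y_t\|\sqrt{\mathcal X_1}+\|\dot y_n\|\sqrt{\mathcal X_2}\big)^2.
\]
The conditional mean of $e^{v_t}$ is thus at most $e^{2\beta^2\mathcal X_1}$, and that of $e^{v_t}\dot b_t^2$ equals
\[
e^{(\Var v_t)/2}\big(\Var\dot b_t+\operatorname{Cov}(v_t,\dot b_t)^2\big)\le f(\mathcal X_1)\Var\dot b_t.
\]
As $f$ is increasing, the rearrangement inequality gives $\E[f(\mathcal X_1)\mathcal X_2]\le\Theta_1$.
By Minkowski's inequality,
\[
\E[s_t\mid Y,Y']\le\frac{\Theta_0}n,\qquad
\E[s_t\dot b_t^2\mid Y,Y']\le\frac{\beta^2\Theta_1}n\big(\|\dot y_t\|+\|\dot y_n\|\big)^2.
\]
Now sum over $t$ and average over $Y,Y'$.
By \eqref{eq:wdot}, the $L^2$ norm of $\dot w$ is at most $(\sqrt{\Theta_0}+2\beta\sqrt{\Theta_1})\ms{Y-Y'}$.
Integrating along the segment completes the proof.
\end{proof}

\subsection{Growth of the residual stream}
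Let $Q_l=\rho^2+lA$.
The next lemma shows that token norms are at least about $\sqrt{Q_l}$ after $l$ layers, whichever normalised inputs are fed to the branches.
This freedom will let us apply it to the computed inputs as well.

\begin{lemma}
\label{lem:growth}
Let $Y_k'$ be $\mathcal F_k$-measurable with unit columns, and let $z_m$ be a fixed column of $X_0+\sum_{k=1}^m\G_k(Y'_{k-1})$.
Then $\E\|z_m\|^2\le4\rho^2+\lceil m/2\rceil(A+\xi_A^2)$, and for $0<\tau<1$,
\[
\Prob\big(\|z_m\|^2<(1-\tau)^3Q_{\lfloor m/2\rfloor}\big)\le4e^{-c_\alpha\tau^2d},\qquad
c_\alpha=\frac{(\E\sigma(\alpha Z)^2)^2}{2\,\E\sigma(\alpha Z)^4}\le\frac12.
\]
\end{lemma}
\begin{proof}
Given $\mathcal F_{k-1}$ and the weights of block $k$ other than $W_O$ or $W_{down}$, the increment $z_k-z_{k-1}$ is centred Gaussian with covariance $v_kI/d$ for some $v_k\ge0$.
For odd $k$, $\E v_k\le\xi_A^2$.
For even $k$, the variable $v_k$ is independent of $\mathcal F_{k-1}$ and is the mean of $D$ independent copies of $\xi_F^2\sigma(\alpha Z)^2$.
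This proves the first claim.

The second claim is trivial if $\tau d\le2$, so let $j=\tau d/2-1>0$ and $F(z,s)=(\|z\|^2+(1-\tau)s)^{-j}$.
For $s>0$, differentiation gives
\[
\frac1{2d}\Delta_zF\le-j\,\frac{d-2j-2}{d}\big(\|z\|^2+(1-\tau)s\big)^{-j-1}=\partial_sF.
\]
By It\^o's formula, $\E F(z+\zeta,s)\le F(z,s+v)$ for a centred Gaussian $\zeta$ with covariance $vI/d$.
This extends to $s=0$ by monotone convergence.

Put $V_k=v_1+\dots+v_k$ and $s_*=(1-\tau)\lfloor m/2\rfloor A$.
Since $F$ decreases in $s$, the sequence $F(z_k,\max\{s_*-V_k,0\})$ is a non-negative supermartingale.
Its initial value is at most $((1-\tau)^2Q_{\lfloor m/2\rfloor})^{-j}$.
Markov's inequality yields
\[
\Prob\big(\|z_m\|^2<(1-\tau)^3Q_{\lfloor m/2\rfloor},\ V_m\ge s_*\big)\le(1-\tau)^j\le3e^{-\tau^2d/2}.
\]
Independent non-negative variables $\zeta_i$ satisfy $\Prob(\sum_i(\E\zeta_i-\zeta_i)\ge t)\le\exp(-t^2/(2\sum_i\E\zeta_i^2))$ \citep{maurer}.
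Applied to the even blocks, this gives $\Prob(V_m<s_*)\le e^{-c_\alpha\tau^2D}$ for $m\ge2$.
For $m<2$, this event is empty.
\end{proof}

\subsection{Forward error}
Let $\bar\delta=\max_m(\E\delta_m^2)^{1/2}$, with $\delta_m$ from Lemma~\ref{lem:block}.
By independence,
\[
\bar\delta\le\uh\max\big\{5\alpha\xi_F\sqrt{dD},\ 11\xi_Ad\,(1+\beta d\sqrt{d_{head}})\big\}.
\]
In particular, $\bar\delta/\sqrt A$ does not depend on the depth or on the common scale of $\xi_F$ and $\xi_A$.

\begin{theorem}
\label{thm:random}
Assume Models~\ref{model:fp} and~\ref{model:random}, and let $M\uh_r\le1$.
Put $\gamma_*=(\ell_F^2+\ell_A^2)/A$ and fix $\gamma>\max\{1,\gamma_*\}$.
There exist $C,c_0>0$, depending only on $\alpha$, $\gamma_*$, and $\gamma$, and an event $\Omega$ of probability at least $1-8NMe^{-c_0d}$ such that, for every token $n$,
\[
\bigg(\E\bigg[\mathbf 1_\Omega\frac{\|\hat x_{M,n}-x_{M,n}\|^2}{\|x_{M,n}\|^2}\bigg]\bigg)^{1/2}
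\le C\Big(\frac{\bar\delta}{\sqrt A}+M\uh_r\Big)\Big(\frac{Q_1}{Q_0}\Big)^{1/2}\Big(\frac{Q_L}{Q_1}\Big)^{(\gamma-1)/2}.
\]
\end{theorem}
\begin{proof}
Let $\omega=\bar\delta/\sqrt A+M\uh_r$, and choose $0<\tau<1$ with $(1+\tau)(1-\tau)^{-3}\gamma_*\le\gamma$.
Put $Y_m=\Nm(X_m)$ and $\hat Y_m=\Nm(\hat X_m)$.
We compare both streams with
\[
\tilde X_m=X_0+\sum_{k=1}^m\G_k(\hat Y_{k-1}),
\]
which accumulates the exact branches at the computed inputs.

\emph{(Local errors)}
Let $E_m=\hat X_m-\tilde X_m$ and $\Xi_k=\hat\G_k(\hat X_{k-1})-\G_k(\hat Y_{k-1})$.
Negating $W_O$ or $W_{down}$ in block $k$ preserves the law of the weights and negates $\Xi_k$.
Hence the $\Xi_k$ are martingale differences, and $\ms{\sum_{k\le m}\Xi_k}\le\sqrt m\,\bar\delta$.
The matrix rounded at step $k$ is $\tilde X_k+E_{k-1}+\Xi_k$, so
\[
\ms{E_m}\le\sqrt m\,\bar\delta+\uh_r\sum_{k=1}^m\big(\ms{\tilde X_k}+\ms{E_{k-1}}+\bar\delta\big).
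\]
Lemma~\ref{lem:growth} and $\xi_A^2\le\gamma_*A$ give $\ms{\tilde X_k}^2\le CQ_{\lceil k/2\rceil}$.
Since $M\uh_r\le1$, the discrete Gr\"onwall inequality yields
\begin{equation}
\label{eq:local}
\ms{E_m}^2\le C\omega^2Q_{\lceil m/2\rceil}.
\end{equation}

\emph{(Normalisation)}
Let $r_m^2=(1-\tau)^3Q_{\lfloor m/2\rfloor}$.
Let $\Omega_m\in\mathcal F_m$ be the event that all columns of $X_k$ and $\tilde X_k$ have norm at least $r_k$ for all $k\le m$.
By Lemma~\ref{lem:growth} and a union bound, $\Omega=\Omega_M$ has the stated probability with $c_0=c_\alpha\tau^2$.
Passing through $\Nm(\tilde x_{m,n})$ and using both parts of Lemma~\ref{lem:norm}, we obtain on $\Omega_m$
\begin{equation}
\label{eq:direction}
\|\hat y_{m,n}-y_{m,n}\|\le\big(\|\tilde x_{m,n}-x_{m,n}\|+2\|e_{m,n}\|\big)/r_m.
\end{equation}

\emph{(Propagation)}
The sequence
\[
H_m=\sum_{k=1}^m\mathbf 1_{\Omega_{k-1}}\big(\G_k(\hat Y_{k-1})-\G_k(Y_{k-1})\big)
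\]
is a martingale, and $H_m=\tilde X_m-X_m$ on $\Omega_m$.
Apply Lemma~\ref{lem:ms} to $Y_{m-1}$ and to the matrix that equals $\hat Y_{m-1}$ on $\Omega_{m-1}$ and $Y_{m-1}$ elsewhere.
By the orthogonality of martingale increments and \eqref{eq:direction},
\[
\ms{H_m}^2\le\ms{H_{m-1}}^2+\frac{\ell_m^2}{r_{m-1}^2}\big(\ms{H_{m-1}}+2\ms{E_{m-1}}\big)^2.
\]
Let $m\in\{2l-1,2l\}$.
Using $(a+b)^2\le(1+\tau)a^2+(1+1/\tau)b^2$ and \eqref{eq:local}, we get
\[
\ms{H_m}^2\le\Big(1+\frac{(1+\tau)\ell_m^2}{(1-\tau)^3Q_{l-1}}\Big)\ms{H_{m-1}}^2+C\omega^2A\frac{Q_l}{Q_{l-1}}.
\]
We have $H_1=0$ because $\hat Y_0=Y_0$.
For $l\ge2$, we have $A\le Q_{l-1}$ and $Q_l\le2Q_{l-1}$. Hence
\[
\ms{H_2}^2\le C\omega^2A\frac{Q_1}{Q_0},\qquad
\ms{H_{2l}}^2\le e^{\gamma A/Q_{l-1}}\ms{H_{2l-2}}^2+C\omega^2A,\quad l\ge2.
\]
For $j\ge1$, it holds that $\sum_{l=j+1}^LA/Q_{l-1}\le1+\ln(Q_L/Q_j)$.
Also, $\sum_{j\ge2}AQ_j^{-\gamma}\le Q_1^{1-\gamma}/(\gamma-1)$.
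Unrolling the recursion gives
\[
\ms{H_M}^2\le C\omega^2Q_L^\gamma\Big(\frac{A}{Q_0}Q_1^{1-\gamma}+\sum_{j=2}^LAQ_j^{-\gamma}\Big)
\le C\omega^2Q_L\frac{Q_1}{Q_0}\Big(\frac{Q_L}{Q_1}\Big)^{\gamma-1}.
\]
On $\Omega$, we have $\hat X_M-X_M=H_M+E_M$ and $\|x_{M,n}\|^2\ge(1-\tau)^3Q_L$.
Together with \eqref{eq:local}, this proves the theorem.
\end{proof}

The width needs to be only logarithmic in $NM$ for $\Omega$ to be likely, and Markov's inequality turns the theorem into a tail bound.
Since $Q_L/Q_1\le L$, the dependence on depth is polynomial.
For arbitrary weights with the same square-root growth, it is stretched-exponential by Theorem~\ref{thm:sharp}.

The number $\gamma_*$ does not depend on $d$, $N$, $L$, or the common scale of the residual projections.
For $\alpha=1$ and $\xi_A/\xi_F\to0$, it tends to $\E\sigma'(Z)^2/\E\sigma(Z)^2\approx1.07$, so the amplification factor is then about $L^{0.04}$.
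For $\alpha=\beta=1$ and $\xi_A=\xi_F$, it is in the hundreds, mainly because Lemma~\ref{lem:ms} allows the worst configuration of tokens.
Determining the exact exponent in the presence of attention remains open.

Finally, suppose that the residual projections are scaled by $1/\sqrt{2L}$, so that $LA/\rho^2$ stays bounded.
Both ratios in Theorem~\ref{thm:random} are then bounded, and the relative error is at most of order $\bar\delta/\sqrt A+M\uh_r$.
This is the error of one branch plus that of a recursive sum of $M$ terms.
The scaling alone is not responsible for this stability: with $r_m=r$ and $\lambda_m=r/\sqrt M$, Theorem~\ref{thm:lower} gives transformers with $\kappa=(1+M^{-1/2})^M\asymp e^{\sqrt M}$.

\begin{thebibliography}{99}
\bibitem[Alekseev(2026)]{alekseev} S.~Alekseev. Subcritical signal propagation at initialization in normalization-free transformers. arXiv:2604.11890, 2026.

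\bibitem[Baek(2025)]{baek} J.~Baek. Numerical fragility in transformers: a layer-wise theory for risk estimation and selective stabilization. arXiv:2510.21770, 2025.

\bibitem[Basu et~al.(2026)]{basu} A.~Basu, K.~Basu, and K.~Deb. Structural sensitivity in compressed transformers: relative error propagation and layer removal. arXiv:2603.20991, 2026.

\bibitem[Budzinskiy et~al.(2025)]{bfzp} S.~Budzinskiy, W.~Fang, L.~Zeng, and P.~Petersen. Numerical stability analysis of large language models. arXiv:2503.10251, 2025 (revised version).

\bibitem[Castin et~al.(2024)]{castin} V.~Castin, P.~Ablin, and G.~Peyr\'e. How smooth is attention? In \emph{ICML}, 2024.

\bibitem[Doshi et~al.(2021)]{doshi} D.~Doshi, T.~He, and A.~Gromov. Critical initialization of wide and deep neural networks through partial Jacobians: general theory and applications. arXiv:2111.12143, 2021.

\bibitem[El~Arar et~al.(2025)]{elarar} E.-M.~El~Arar, S.-I.~Filip, T.~Mary, and E.~Riccietti. Mixed precision accumulation for neural network inference guided by componentwise forward error analysis. arXiv:2503.15568, 2025.

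\bibitem[Emadi(2026)]{emadi} S.~M.~Emadi. Exact attention sensitivity and the geometry of transformer stability. arXiv:2602.18849, 2026.

\bibitem[Higham and Mary(2020)]{highammary} N.~J.~Higham and T.~Mary. Sharper probabilistic backward error analysis for basic linear algebra kernels with random data. \emph{SIAM J. Sci. Comput.}, 42(5):A3427--A3446, 2020.

\bibitem[Kedia et~al.(2024)]{kedia} A.~Kedia et~al. Transformers get stable: an end-to-end signal propagation theory for language models. arXiv:2403.09635, 2024.

\bibitem[Marion et~al.(2022)]{marion} P.~Marion, A.~Fermanian, G.~Biau, and J.-P.~Vert. Scaling ResNets in the large-depth regime. arXiv:2206.06929, 2022.

\bibitem[Maurer(2003)]{maurer} A.~Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.}, 4(1), 2003.

\bibitem[Radford et~al.(2019)]{radford} A.~Radford et~al. Language models are unsupervised multitask learners. Technical report, OpenAI, 2019.

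\bibitem[Soltanalian(2026)]{soltanalian} M.~Soltanalian. When can depth replace precision? A resource theory of quantized neural computation. arXiv:2607.23390, 2026.

\bibitem[Traub et~al.(1988)]{traub} J.~F.~Traub, G.~W.~Wasilkowski, and H.~Wo\'zniakowski. \emph{Information-Based Complexity}. Academic Press, 1988.

\bibitem[Vaswani et~al.(2017)]{vaswani} A.~Vaswani et~al. Attention is all you need. In \emph{NeurIPS}, 2017.

\bibitem[Xie et~al.(2026)]{xie} X.~Xie, X.~Xie, Z.~Lin, and K.-C.~Toh. Echo: error-compensated 4-bit tensor-parallel communication for LLM training and inference. arXiv:2610.14277, 2026.

\bibitem[Yang and Schoenholz(2017)]{yang} G.~Yang and S.~S.~Schoenholz. Mean field residual networks: on the edge of chaos. In \emph{NeurIPS}, 2017.
\end{thebibliography}

\end{document}
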